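\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,centernot}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rr}{\langle \R,<\rangle}
\newcommand{\ZF}{\textup{\textsf{ZF}}}
\newcommand{\narrow}{\centernot\rightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{q}{Question}

\begin{document}
\title{A Metric Proof of the Classification of\\Countable-Exponent Partition Relations\\on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Gardiner has determined, in \ZF, the countably infinite order types $\tau$ for which $\Rr\rightarrow(\tau)^\tau$ can hold. They are $\omega+k$ and $k+\omega^*$, and for each of them the relation is equivalent to $\omega\rightarrow(\omega)^\omega$.

We give a short, self-contained proof of this classification (Theorem~\ref{main}), using only distances in the unit interval and the midpoint of the two extreme limit points of a set. The same colouring yields Gardiner's companion result on uncountable exponents (Theorem~\ref{uncountable}).

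\section{Introduction}
\subsection{Background and main results}
Erd\H{o}s and Rado \cite{erdosrado} showed that the Axiom of Choice refutes $\omega\rightarrow(\omega)^\omega$. Mathias \cite{mathias} showed that this relation holds in Solovay's model \cite{solovay}, so that it is consistent with \ZF\ relative to an inaccessible cardinal. Gardiner \cite{gardiner} took up the corresponding problem for the real line and obtained the two theorems below.

\begin{thm}[Gardiner]\label{main}
Let $\tau$ be a countably infinite order type.
\begin{enumerate}
\item If $\tau$ is $\omega+k$ or $k+\omega^*$ for some $k\in\omega$, then
\[\Rr\rightarrow(\tau)^\tau\iff\omega\rightarrow(\omega)^\omega.\]
\item Otherwise, $\Rr\narrow(\tau)^\tau$.
\end{enumerate}
\end{thm}

By Mathias's theorem, then, the types in the first clause are exactly those for which the relation can hold.

\begin{thm}[Gardiner]\label{uncountable}
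No uncountable order type $\tau$ satisfies $\Rr\rightarrow(\tau)^\tau$ if and only if no infinite set of reals is exact. Both statements are true if all sets of reals have the Perfect Set Property.
\end{thm}

Gardiner, Schilhan and Weinert have since extended Theorem~\ref{main} to the lexicographic orders ${}^\alpha2$ for countably infinite $\alpha$ \cite[Theorem 3]{higher}, and Gardiner and Schilhan \cite{structural} have studied such relations on arbitrary structures. Our aim is a simpler proof of the original classification.

After fixing notation in \S\ref{notation} and commenting on Choice in \S\ref{choice}, we compare our argument with the earlier one in \S\ref{motivation}. The two clauses of Theorem~\ref{main} are proved in \S\ref{positive} and \S\ref{negative}. Theorem~\ref{uncountable} is proved in \S\ref{uncountablesection}, which is not needed for Theorem~\ref{main}.

\subsection{Terminology and notation}\label{notation}
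Given a linear order $L$, the set of its subsets of order type $\tau$ is denoted by $[L]^\tau$. The relation $L\rightarrow(\tau)^\tau$ says that every $F:[L]^\tau\to2$ has a \emph{homogeneous} set, that is, an $H\in[L]^\tau$ such that $F$ is constant on $[H]^\tau$. The reverse of $\omega$ is $\omega^*$. A linear order is \emph{exact} if it is isomorphic to none of its proper subsets. A set of reals has the \emph{Perfect Set Property} if it is countable or contains a non-empty closed set without isolated points.

We replace $\R$ by the isomorphic order $I\coloneqq(0,1)$, and write $d(x,Y)\coloneqq\inf_{y\in Y}|x-y|$. The least and greatest limit points of an infinite set $X\subseteq I$ are
\begin{align*}
a(X)&\coloneqq\inf\{t\in[0,1]:X\cap(0,t)\text{ is infinite}\},\\
b(X)&\coloneqq\sup\{t\in[0,1]:X\cap(t,1)\text{ is infinite}\}.
\end{align*}
Neither is affected by deleting finitely many points of $X$. Also, $a(X)=a(J)$ for every infinite initial segment $J$ of $X$, since each set $X\cap(0,t)$ either contains $J$ or is contained in $J$. Likewise $b(X)=b(J)$ for every infinite final segment $J$. Define the \emph{centre} and the two \emph{halves} of $X$ by
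\[c(X)\coloneqq\frac{a(X)+b(X)}{2},\qquad X^-\coloneqq X\cap(0,c(X)),\qquad X^+\coloneqq X\cap(c(X),1).\]

\subsection{A note on the Axiom of Choice}\label{choice}
All proofs are in \ZF. Whenever infinitely many selections are made, they are made from an enumerated set by taking the least available index. We shall use twice that a linear order in which each point has finitely many predecessors is finite or of type $\omega$. This needs no Choice, as counting predecessors gives the isomorphism.

\subsection{Motivation}\label{motivation}
We keep two strategic ideas from \cite[\S\S2--3]{gardiner}. For the first clause of Theorem~\ref{main}, copies of $\tau$ are coded by sets of integers. For the second, each copy is cut in two and coloured by comparing quantities attached to the two sides; a comparison of this kind also appears in the proof of \cite[Theorem 1]{higher}. In \cite{gardiner}, the code, the cut and the quantities all come from enumerations of the rationals and the rational intervals. Defining them metrically removes several steps.

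\begin{itemize}
\item In \cite{gardiner}, each pair of consecutive points is labelled by the first rational between them. Labels then change when points are deleted, and two preliminary claims about suitably thinned sequences are needed. We label a single point by its distance from the limit. Labels survive deletion, so no thinning is required.
\item In \cite{gardiner}, the cut is either the unique real which leaves both sides non-exact or the first rational which does so. Keeping it fixed takes a corresponding two-case reduction. Our cut is always the centre, and the subcopies we use preserve it by definition. The exceptional types can be read off from the same cut (Observation~\ref{halves}).
\item In \cite{gardiner}, the theorem of Dushnik and Miller \cite{dushnikmiller} that countably infinite orders are not exact is quoted, and a further claim strengthens it to the removal of an interval. Lemma~\ref{nonzero} proves the strengthened statement directly, by the classical dichotomy behind their theorem and Cantor's point-by-point embedding \cite{cantor}.
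\end{itemize}
Our quantity $\rho$ is a metric counterpart of Gardiner's least index of a removable interval. The proof of Theorem~\ref{main} relies on no result from these papers.

\section{Positive relations with countable exponents}\label{positive}
\begin{prop}\label{equivalence}
If $\tau$ is $\omega+k$ or $k+\omega^*$, then $I\rightarrow(\tau)^\tau\iff\omega\rightarrow(\omega)^\omega$.
\end{prop}
\begin{proof}
Reflecting $I$ if necessary, let $\tau=\omega+k$. For $A\in[I]^\tau$, the first $\omega$ points of $A$ increase to its only limit point $c(A)$, and they form $A^-$. The members of $[A]^\tau$ are exactly the sets $S\cup(A\setminus A^-)$ with $S\subseteq A^-$ infinite. In particular, they all have centre $c(A)$.

$(\Leftarrow)$: Let $F:[I]^\tau\to2$ and fix $A\in[I]^\tau$. If $S$ is homogeneous for the colouring $T\mapsto F(T\cup(A\setminus A^-))$ of $[A^-]^\omega$, then $S\cup(A\setminus A^-)$ is homogeneous for $F$.

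$(\Rightarrow)$: To each $A\in[I]^\tau$ assign the infinite set of natural numbers
\[N(A)\coloneqq\left\{\left\lfloor\frac1{c(A)-x}\right\rfloor:x\in A^-\right\}.\]
Given $G:[\omega]^\omega\to2$, let $H$ be homogeneous for $G\circ N$. For any infinite $M\subseteq N(H)$, delete from $H$ those $x\in H^-$ with $\lfloor1/(c(H)-x)\rfloor\notin M$. This leaves a set $B\in[H]^\tau$ with the same centre, so $N(B)=M$ and $G(M)=G(N(H))$. Hence $N(H)$ is homogeneous for $G$.
\end{proof}

\section{Negative relations}\label{negative}
Throughout this section, $X$ is an infinite subset of $I$.

\begin{obs}\label{halves}
If a half of $X$ is finite, then $X$ has type $\omega+k$ or $k+\omega^*$ for some $k\in\omega$.
\end{obs}
\begin{proof}
By symmetry, suppose that $X^+$ is finite. Then $b(X)\le c(X)$, and so $a(X)\ge c(X)$. Every point of $X^-$ therefore has finitely many predecessors. Thus $X^-$ has type $\omega$, and only finitely many points follow it.
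\end{proof}

We now measure how far a subcopy of $X$ can be from $X$.

\begin{defn}
Write $Y\preceq X$ if $Y\subseteq X$ is order-isomorphic to $X$, $a(Y)=a(X)$ and $b(Y)=b(X)$. This relation is reflexive and transitive. Set
\[\rho(X)\coloneqq\sup\{d(x,Y):x\in X,\ Y\preceq X\}.\]
\end{defn}

\begin{lemma}\label{small}
For every $\varepsilon>0$ there is $Y\preceq X$ with $\rho(Y)<\varepsilon$.
\end{lemma}
\begin{proof}
Partition $I$ into finitely many intervals of length at most $\varepsilon/2$, and take $Y\preceq X$ meeting as few of them as possible. Every $Z\preceq Y$ meets the same intervals as $Y$, so $\rho(Y)\le\varepsilon/2$.
\end{proof}

\begin{lemma}\label{nonzero}
If $X$ is countable, then $\rho(X)>0$.
\end{lemma}
\begin{proof}
We need $Y\preceq X$ and $x\in X$ with $d(x,Y)>0$. If $X$ has a convex subset of type $\omega$ or $\omega^*$, let $x$ be any point of that subset other than its endpoint. Then $x$ is isolated in $X$, and $Y\coloneqq X\setminus\{x\}$ will do.

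Suppose that there is no such subset, and let $J$ be any infinite convex subset of $X$. The points with finitely many predecessors in $J$ form a convex set which is not of type $\omega$, and so is finite. The same goes for successors. Hence some point of $J$ \emph{splits} $J$, in the sense that it has infinitely many points of $J$ on each side.

By repeated splitting, find $u<v<x<w$ in $X$ which cut $X$ into five infinite pieces. Enumerate $X\cap(u,w)$ as $\langle x_n:n\in\omega\rangle$, and embed it in $X\cap(u,v)$ one point at a time. The images of $x_0,\dots,x_{n-1}$ cut $X\cap(u,v)$ into infinite convex pieces, one of which corresponds to the position of $x_n$; send $x_n$ to the point of least index which splits that piece.

Obtain $Y$ from $X$ by replacing $X\cap(u,w)$ with its image. Then $Y$ is isomorphic to $X$, and shares with it an infinite initial segment and an infinite final segment, so $Y\preceq X$. Finally, $Y$ misses the neighbourhood $(v,w)$ of $x$.
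\end{proof}

\begin{prop}\label{colouring}
If $\tau$ is countably infinite and is neither $\omega+k$ nor $k+\omega^*$ for any $k\in\omega$, then $I\narrow(\tau)^\tau$.
\end{prop}
\begin{proof}
By Observation~\ref{halves}, both halves of any $A\in[I]^\tau$ are infinite, so we may define
\[F(A)\coloneqq\begin{cases}0&\text{if }\rho(A^-)<\rho(A^+);\\1&\text{otherwise.}\end{cases}\]
Fix $A\in[I]^\tau$. For $Y\preceq A^-$ and $Z\preceq A^+$, consider
\[B\coloneqq Y\cup(A\cap\{c(A)\})\cup Z\in[A]^\tau.\]
We have $a(B)=a(Y)=a(A^-)=a(A)$, and similarly $b(B)=b(A)$. So $B$ has centre $c(A)$, and its halves are $Y$ and $Z$.

By Lemma~\ref{nonzero}, $\rho(A^-)$ and $\rho(A^+)$ are positive. By Lemma~\ref{small}, we may therefore take $Z=A^+$ and $Y$ with $\rho(Y)<\rho(A^+)$, which gives $F(B)=0$. We may equally take $Y=A^-$ and $Z$ with $\rho(Z)<\rho(A^-)$, which gives $F(B)=1$. So $A$ is not homogeneous.
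\end{proof}

Propositions~\ref{equivalence} and~\ref{colouring} together prove Theorem~\ref{main}.

\section{Uncountable exponents}\label{uncountablesection}
Countability entered Proposition~\ref{colouring} only through Lemma~\ref{nonzero}, and there only in the last two paragraphs. To replace them we borrow from \cite[\S3]{gardiner} the device of applying a self-embedding twice.

\begin{proof}[Proof of Theorem~\ref{uncountable}]
An infinite exact set of reals is uncountable, by Lemma~\ref{nonzero}. Its type $\tau$ satisfies $\Rr\rightarrow(\tau)^\tau$, because $[H]^\tau=\{H\}$ for every $H$ of type $\tau$.

Conversely, suppose that no infinite set of reals is exact. We show that $\rho(X)>0$ for every infinite $X\subseteq I$; the proof of Proposition~\ref{colouring} then applies to every uncountable $\tau$. As in Lemma~\ref{nonzero}, we may assume that $X$ has no convex subset of type $\omega$ or $\omega^*$, and find $u<w$ cutting $X$ into three infinite pieces. The middle piece $J$ has a self-embedding $f$ which moves some point $z$; by symmetry, let $z<f(z)$. Obtain $Y$ from $X$ by replacing $J\cap[z,1)$ with its image under $f\circ f$. Then $Y\preceq X$, and $Y$ misses the neighbourhood $(z,f(f(z)))$ of $f(z)\in X$.

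For the last assertion, it suffices by Lemma~\ref{nonzero} to show that a set $X\subseteq\R$ containing a non-empty perfect set $P$ is not exact. Recursively select closed rational intervals $K_s$, for $s\in{}^{<\omega}2$, whose interiors meet $P$, such that $K_{s^\frown0}$ lies strictly to the left of $K_{s^\frown1}$ and both are contained in $K_s$. This is possible as $P$ has no isolated points. As $P$ is closed, the map $y\mapsto\sup_n\min(P\cap K_{y\restriction n})$ embeds the lexicographic order ${}^\omega2$ in $P$. If $\langle q_n:n\in\omega\rangle$ lists the rationals, then sending $t$ to the characteristic function of $\{n:q_n<t\}$ embeds $\R$ in ${}^\omega2$. So $X$ contains a copy of $\R$, and $X$ embeds in a proper subset of that copy.
\end{proof}

\section{Further work}
Gardiner also proves that $\Rr\narrow(\tau)^\tau$ whenever $\tau$ is a sum of two non-exact types \cite[\S3]{gardiner}. Neither theorem needs this generality, and we have not reproved it: if infinite exact sets exist, the centre of such a set may leave one half exact.

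Our argument also depends on the metric of the line. Already ${}^{\omega+1}2$ has uncountably many pairs of adjacent points, and so does not embed in $\R$.

\begin{q}
Can a substitute for $\rho$ give an equally short proof of \textup{\cite[Theorem 3]{higher}} for all countably infinite $\alpha$?
\end{q}

\end{document}
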